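\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{One-forms and Albanese varieties of abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Libgober's theorem that the Albanese variety of an
abelian cover of $\PP^2$ splits, up to isogeny, into factors of local Albanese
varieties attached to the singular points of the branch curve. The proof
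follows a single holomorphic one-form and needs neither of the two original
assumptions on the characteristic variety of the curve.
\end{abstract}

\maketitle

\section{Introduction}

The singular points of a plane curve restrict the abelian varieties which can
occur in the Albanese variety of a cover branched along it. To express this,
Cogolludo-Agust\'{\i}n and Libgober attached to a plane curve singularity its
\emph{local Albanese variety} (cf.\ \cite{jose}). Albanese varieties of cyclic
covers of $\PP^2$ were related to the local ones in \cite{jose},
\cite{annalen} and \cite{ACL}. For an abelian cover branched over a curve
$\cC$, Libgober proved in \cite[Theorem 4.1]{source} that all simple factors of
the Albanese variety come from local Albanese varieties of the singularities of
$\cC$, with multiplicities allowed on their branches. His theorem has two
assumptions. Every component of the characteristic variety of
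$\PP^2\setminus\cC$ must contain the trivial character, and the pencils
associated with these components must account for the homology of rank one
local systems in the sense of \cite[Condition 2.2]{source}. The proof uses
Arapura's structure theorem for characteristic varieties, formulas for the
homology of branched covers, a decomposition of Jacobians of abelian covers of
$\PP^1$, and an analysis of the base points of the pencils.

Here we obtain the same conclusion for every plane curve, without these tools
(Theorem \ref{main}). A simple factor of the Albanese variety supplies a
holomorphic one-form $\omega$ on a cyclic quotient of the cover, on which the
covering group acts by a faithful character. The integral of
$\sqrt{-1}\,\omega\wedge\bar\omega$ over the pullback of any plane curve is
positive. On the other hand, $\omega$ restricts to zero on the ramification
curves, since each of them is fixed by a non-trivial covering transformation.
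So $\omega$ is non-zero on an exceptional curve over a singular point, and the
Jacobian of this curve contains the given factor.

The closest earlier argument is the one for cyclic covers in \cite{annalen}
(cf.\ also \cite[Theorem 1 and Section 2]{ACL}, where non-reduced germs
appear). It refines, by means of mixed Hodge theory, the proof of the
divisibility theorem for Alexander polynomials \cite{duke}, which rests on the
Lefschetz theorem and a decomposition of a neighborhood of the branch curve.
The idea of localizing first along this curve and then at its singular points
comes from those papers. In our proof the integral and the fixed curves take
the place of the topological and Hodge theoretic arguments. Mixed Hodge
structures occur only in section \ref{local}, where the definition of the local
Albanese variety is translated into Jacobians. The positivity of the integral
is classical; it underlies the homological case of Nori's question on the
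components of a divisor with positive self-intersection (cf.\ \cite{nori}).
Passing from abelian to cyclic covers by characters is also standard
(cf.\ \cite{pardini}), and is done for covers of $\PP^1$ in
\cite[Section 3]{source}.

Section \ref{prelim} fixes notation for covers and local Albanese varieties.
Section \ref{forms} proves two statements about one-forms on cyclic covers, and
section \ref{decomposition} deduces the theorem from them. Section
\ref{arrangements} specializes to arrangements of lines. All varieties are
complex.

\section{Preliminaries}\label{prelim}

An \emph{isogeny component} of an abelian variety is a direct factor of it up
to isogeny. We use two standard facts (cf.\ \cite[Sections 5.3 and 4.9]{BL}).
An abelian variety $A$ is isogenous to a product of simple ones, and a simple
$S$ occurs among them, up to isogeny, exactly when $\mathrm{Hom}(A,S)\ne0$. A
rational map from a smooth variety to an abelian variety is a morphism.

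For an irreducible compact curve $E$ on a surface, the Jacobian $\Jac(E)$ and
the restriction $\omega|_E$ of a form are taken on the normalization of $E$.

\subsection{Abelian and cyclic covers}\label{covers}

Let $\cC\subset\PP^2$ be a reduced curve with irreducible components
$C_1,\dots,C_r$. Their meridians $\gamma_1,\dots,\gamma_r$ generate
$H_1(\PP^2\setminus\cC,\ZZ)$. A surjection of $\pi_1(\PP^2\setminus\cC)$ onto a
finite abelian group $\Gamma$ defines a normal finite cover of $\PP^2$. We
denote by $\bar X_\Gamma$ its minimal resolution, on which $\Gamma$ acts. Any
other smooth projective model has the same Albanese variety.

For a character $\chi$ of $\Gamma$ of order $n$, let $\pi:X_\chi\to\PP^2$ be
the surface obtained in this way from $\Gamma/\Ker\chi$. It is birational to
$\bar X_\Gamma/\Ker\chi$. Put $\zeta=\exp(2\pi\sqrt{-1}/n)$ and choose
\emph{positive} integers $a_i$ with $\chi(\gamma_i)=\zeta^{a_i}$. In an affine
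chart of $\PP^2$, let $f_i$ be a reduced equation of $C_i$ and let
\begin{equation}\label{f}
f=f_1^{a_1}\cdots f_r^{a_r}.
\end{equation}
The zero set of $f$ in the chart is $\cC$. Continuation along $\gamma_i$
multiplies $f^{1/n}$ by $\chi(\gamma_i)$. Hence over this chart $X_\chi$ is the
minimal resolution of the normalization of $z^n=f(x,y)$, and the covering group
is generated by $\sigma:z\mapsto\zeta z$.

Near a smooth point of $\cC$ lying on $C_i$, choose coordinates with
$f=x^{a_i}$ and put $e=\gcd(n,a_i)$. The normalization consists of $e$ smooth
sheets
\[
(t,y)\mapsto(x,y,z)=(t^{n/e},\,y,\,c\,t^{a_i/e}),\qquad c^n=1,
\]
and $\sigma^{a_i}$ acts on each of them by $t\mapsto\zeta^et$. Therefore:
\begin{itemize}
\item[(a)] a curve contracted by $\pi$ lies over a singular point of $\cC$;
\item[(b)] an irreducible curve mapped by $\pi$ onto $C_i$ is fixed pointwise
by $\sigma^{a_i}$.
\end{itemize}

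\subsection{Local Albanese varieties}\label{local}

Let $f$ be a germ, possibly non-reduced, of a plane curve at a point $P$. Take
a small open ball $B$ about $P$ and a much smaller disk $\Delta$ about
$0\in\CC$, and put $T=B\cap f^{-1}(\Delta)$. Over $\Delta\setminus\{0\}$ the
map $f:T\to\Delta$ is a locally trivial fibration (cf.\ \cite{le}), whose fiber
is the Milnor fiber $M_f$. Let $N$ be the order of the semisimple part of the
monodromy on $H^1(M_f,\CC)$, and let $L$ be the link of the surface germ
\begin{equation}\label{germ}
z^N=f(x,y).
\end{equation}

\begin{dfn}[{cf.\ \cite[Section 2.4]{source}}]
The local Albanese variety $\Alb(f,P)$ is the abelian variety associated with
the weight one Hodge structure $\Gr^W_3H^2(L)(1)$.
\end{dfn}

For reduced germs one can use the limit Hodge structure $\Gr_1^WH^1(M_f)$
instead (loc.\ cit.). We do not depend on this comparison, since all exponents
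in (\ref{f}) may be chosen greater than one.

In concrete terms, there is an isogeny
\begin{equation}\label{jacobians}
\Alb(f,P)\sim\prod_{E'}\Jac(E'),
\end{equation}
where $E'$ runs over the irreducible curves lying over $P$ in any resolution of
(\ref{germ}). This description is known (cf.\ \cite[Theorem 3.11]{annalen}),
and \cite{ACL} proposes it as the definition for non-reduced germs. We check it
for completeness. Blowing up a point adds only a rational curve, so the product
is independent of the resolution, and we may assume that the fiber $D$ over $P$
is a divisor with simple normal crossings. The boundary $\tilde L$ of a regular
neighborhood of $D$ has the exact sequence of rational mixed Hodge structures
(cf.\ \cite{durfee})
\[
H^2(D)\to H^2(\tilde L)\to H_1(D)(-2)\to0.
\]
As $H^2(D)$ has weight $2$, this gives
$\Gr^W_3H^2(\tilde L)(1)=\bigoplus H^1(E')$. The normalization map
$\tilde L\to L$ is a homeomorphism away from the circles $z=0$. So
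$H^2(L)\to H^2(\tilde L)$ is onto, and its kernel is a quotient of $H^1$ of
these circles in $\tilde L$. They are links of curve germs, so this kernel has
weight $2$, and (\ref{jacobians}) follows.

\section{One-forms on cyclic covers of the plane}\label{forms}

In this section $\chi$ has order $n>1$, the notation is that of section
\ref{covers}, and $\omega\neq0$ is a holomorphic one-form on $X_\chi$ such that
\begin{equation}\label{eigen}
\sigma^*\omega=\lambda\omega,\qquad
\lambda\ \text{a primitive $n$-th root of unity}.
\end{equation}
The form $\omega$ is closed because $X_\chi$ is projective.

\begin{prop}\label{curve}
There is an irreducible curve $E\subset X_\chi$ such that $\omega|_E\ne0$ and
$\pi(E)$ is a singular point $P$ of $\cC$.
\end{prop}

\begin{proof}
The integral of the closed form $\alpha=\sqrt{-1}\,\omega\wedge\bar\omega$ over
an irreducible curve $E$ is non-negative, and it is positive exactly when
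$\omega|_E\ne0$. At a point where $\pi$ is a local isomorphism and $\omega$
does not vanish, choose a tangent vector $v$ with $\omega(v)\ne0$. If
$\ell\subset\PP^2$ is the line tangent to $\pi_*v$, then
$\int_{\pi^*\ell}\alpha>0$.

Choose $i$ with $\chi(\gamma_i)\ne1$, that is, with $n\nmid a_i$. Since $C_i$
is linearly equivalent to $(\deg C_i)\,\ell$,
\[
\int_{\pi^*C_i}\alpha=\deg C_i\int_{\pi^*\ell}\alpha>0.
\]
Thus $\omega|_E\ne0$ for some component $E$ of $\pi^*C_i$. If $E$ were mapped
onto $C_i$, then (b) would give
$\omega|_E=((\sigma^{a_i})^*\omega)|_E=\lambda^{a_i}\,\omega|_E$, although
$\lambda^{a_i}\ne1$. So $\pi(E)$ is a point, and by (a) it is a singular point
of $\cC$.
\end{proof}

The curve $E$ lies on a resolution of $z^n=f$, whereas (\ref{jacobians})
concerns $z^N=f$. The same form $\omega$ shows that $n$ divides $N$.

\begin{prop}\label{quotient}
For $E$ and $P$ as in Proposition \ref{curve}, $\Jac(E)$ is an isogeny
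component of $\Alb(f,P)$.
\end{prop}

\begin{proof}
Take a chart containing $P$, and let $T$ and $N$ be as in section \ref{local}.
Put $U=\pi^{-1}(T)$ and $U^*=U\setminus\{z=0\}$. The function $z$ fibers $U^*$
over a punctured disk. This fibration is the pullback of the Milnor fibration
by $s\mapsto s^n$, so its fibers $F_s=\{z=s\}$ are copies of $M_f$.

Since $\omega|_E\ne0$, there is a loop $\delta$ in $E$ with
$\int_\delta\omega\ne0$. Move it slightly so that it lies in $U^*$. Let
$\mu\subset U^*$ be a meridian of $E$ with the same base point. It is
contractible in $U$, so $\int_\mu\omega=0$. Let $k$ and $m$ be the winding
numbers of $z$ along $\delta$ and $\mu$. Here $m>0$, because $z$ vanishes on
$E$. The loop $\delta^m\mu^{-k}$ has winding number zero, so it is homotopic to
a loop in a fiber $F_s$. The integral of $\omega$ over it is
$m\int_\delta\omega\ne0$. Hence $\omega$ defines a non-zero class in
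$H^1(F_s,\CC)=H^1(M_f,\CC)$.

The monodromy of $f$ is the transport from $F_s$ to $F_{\zeta s}$, along the
arc of angle $2\pi/n$, followed by $\sigma^{-1}$. Transport preserves the class
of the closed form $\omega$, and $\sigma^{-1}$ multiplies it by $\lambda^{-1}$.
So $\lambda^{-1}$ is an eigenvalue of the monodromy, and $n$ divides $N$.

Now $z\mapsto z^{N/n}$ is a finite map of the affine surface $z^N=f$ onto
$z^n=f$. On a suitable resolution of the first surface it induces a proper
surjective morphism to the part of $X_\chi$ over the chart. Some curve $E'$ of
this resolution, necessarily lying over $P$, is mapped onto $E$. Then $\Jac(E)$
is a quotient of $\Jac(E')$, and (\ref{jacobians}) applies.
\end{proof}

\section{Decomposition theorem for abelian covers}\label{decomposition}

The following is \cite[Theorem 4.1]{source} with both assumptions on the
characteristic variety removed.

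\begin{theorem}\label{main}
Let $\cC\subset\PP^2$ be any reduced curve and let
$\pi_1(\PP^2\setminus\cC)\to\Gamma$ be a surjection onto a finite abelian
group. Then $\Alb(\bar X_\Gamma)$ is isogenous to a product of isogeny
components of local Albanese varieties $\Alb(f,P)$, where $P$ is a singular
point of $\cC$ and $f$ is a possibly non-reduced germ whose reduced curve is
$(\cC,P)$.
\end{theorem}

\begin{proof}
Let $S$ be a simple isogeny component of $\Alb(\bar X_\Gamma)$. It suffices to
show that $S$ is an isogeny component of some $\Alb(f,P)$.

By an \emph{$S$-form} on a smooth projective variety $Z$ we mean a finite sum
$\sum g_j^*\eta_j$, where the $g_j:Z\to S$ are morphisms and the $\eta_j$ are
holomorphic one-forms on $S$. A non-zero $S$-form exists exactly when there is
a non-constant morphism $Z\to S$, that is, when $S$ is an isogeny component of
$\Alb(Z)$.

The $S$-forms on $\bar X_\Gamma$ make up a non-zero representation of the
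abelian group $\Gamma$. Choose an eigenvector $\theta=\sum g_j^*\eta_j$ in it,
with character $\chi$, and put $K=\Ker\chi$. The maps
$\sum_{\kappa\in K}g_j\circ\kappa$, summed in the group $S$, are $K$-invariant.
They define rational maps, and hence morphisms, $h_j:X_\chi\to S$. The $S$-form
$\omega=\sum h_j^*\eta_j$ on $X_\chi$ pulls back to
$\sum_{\kappa\in K}\kappa^*\theta=|K|\,\theta$. So $\omega\ne0$, and $\Gamma/K$
acts on it by the faithful character $\chi$, which is condition (\ref{eigen}).
Moreover $\chi\ne1$, since $\PP^2$ has no non-zero holomorphic one-forms.

By Proposition \ref{curve}, $\omega$ restricts to a non-zero $S$-form on a
curve $E$ lying over a singular point $P$ of $\cC$. Thus $S$ is an isogeny
component of $\Jac(E)$. By Proposition \ref{quotient} it is an isogeny
component of $\Alb(f,P)$, with $f$ given by (\ref{f}).
\end{proof}

\begin{remark}
In Proposition \ref{curve}, the point $P$ can be found on any prescribed
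component $C_i$ with $\chi(\gamma_i)\ne1$. Analogous statements are known for
Alexander polynomials (cf.\ \cite[Theorem 4.2]{maxim} and
\cite[Section 3.2]{survey}).
\end{remark}

\section{Covers ramified over arrangements of lines}\label{arrangements}

For arrangements the curves $E$ are easy to identify. The second assertion
below was proved in \cite[Corollary 5.1(1)]{source} under the two assumptions
recalled in the introduction.

\begin{corollary}\label{lines}
Let $\cC$ be an arrangement of lines and let $d$ be the exponent of $\Gamma$.
Each simple isogeny component of $\Alb(\bar X_\Gamma)$ occurs in the Jacobian
of a cyclic cover of $\PP^1$ of degree dividing $d$, branched only at the
directions of the lines of $\cC$ through one point of multiplicity at least
three. If $\cC$ has only double and triple points, then $\Alb(\bar X_\Gamma)$
is isogenous to a product of isogeny components of the Jacobian of the Fermat
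curve of degree $d$.
\end{corollary}

\begin{proof}
Let $S$, $\chi$, $E$ and $P$ be as in the proof of Theorem \ref{main}. After
blowing up $P$, the total transform of $\cC$ has normal crossings along the
exceptional line. Over this line the normalized pullback of the cyclic cover
therefore has only cyclic quotient singularities, and these are resolved by
rational curves (cf.\ \cite[III.5]{BHPV}). Since $E$ has positive genus, it is
birational to a component of the preimage of the exceptional line. Such a
component is a cyclic cover of degree dividing the order of $\chi$, branched
only at the directions of the lines through $P$. Positive genus requires at
least three branch points. If there are exactly three, the cover is a quotient
of the maximal abelian cover of exponent $d$ branched at them, which is the
Fermat curve of degree $d$.
\end{proof}

\begin{example}
The characteristic variety of the deleted $B_3$ arrangement has a
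one-dimensional component which misses the trivial character
(cf.\ \cite{suciu}). Thus \cite[Theorem 4.1]{source} does not apply to this
arrangement, while Theorem \ref{main} and Corollary \ref{lines} apply to all of
its abelian covers.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACL} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'{\i}n, A.~Libgober,
\emph{Albanese varieties of cyclic covers of the projective plane and orbifold
pencils}, Nagoya Math. J. 227 (2017), 189--213; arXiv:1702.07328.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact
complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BL} C.~Birkenhake, H.~Lange, \emph{Complex abelian varieties}, 2nd
ed., Springer, 2004.

\bibitem{jose} J.~I.~Cogolludo-Agust\'{\i}n, A.~Libgober, \emph{Mordell--Weil
groups of elliptic threefolds and the Alexander module of plane curves},
J. Reine Angew. Math. 697 (2014), 15--55.

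\bibitem{durfee} A.~Durfee, \emph{Mixed Hodge structures on punctured
neighborhoods}, Duke Math. J. 50 (1983), 1017--1040.

\bibitem{le} L\^e D\~ung Tr\'ang, \emph{Some remarks on relative monodromy},
in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977,
397--403.

\bibitem{duke} A.~Libgober, \emph{Alexander polynomial of plane algebraic
curves and cyclic multiple planes}, Duke Math. J. 49 (1982), 833--851.

\bibitem{annalen} A.~Libgober, \emph{On Mordell--Weil groups of isotrivial
abelian varieties over function fields}, Math. Ann. 357 (2013), 605--629;
arXiv:1209.4106.

\bibitem{source} A.~Libgober, \emph{Albanese varieties of abelian covers},
J. Singul. 12 (2015), 105--123; arXiv:1401.5008.

\bibitem{survey} A.~Libgober, \emph{Complements to ample divisors and
singularities}, arXiv:2108.02812.

\bibitem{maxim} L.~Maxim, \emph{Intersection homology and Alexander modules of
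hypersurface complements}, Comment. Math. Helv. 81 (2006), 123--155;
arXiv:math/0409412.

\bibitem{nori} M.~Nori, \emph{Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 305--344.

\bibitem{pardini} R.~Pardini, \emph{Abelian covers of algebraic varieties},
J. Reine Angew. Math. 417 (1991), 191--213.

\bibitem{suciu} A.~Suciu, \emph{Translated tori in the characteristic varieties
of complex hyperplane arrangements}, Topology Appl. 118 (2002), 209--223.

\end{thebibliography}

\end{document}
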